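# Free Elgot Monads and the Strength of Unguarded Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete Elgot monads impose the classical laws of iteration on systems with arbitrarily many recursion variables. Goncharov, Schröder, Rauch and Piróg identified them with those algebras of the coinductive resumption transform that cancel delays, and asked whether they form a reflective subcategory, so that iteration can be added to an effect canonically. We construct the reflection for all accessible monads on locally presentable categories. We then ask which programs are identified when the laws of iteration are imposed on an effect. For finite systems, the answer is recursively enumerable. Our main result is that for complete Elgot monads it is $\Sigma^1_2$-complete, already for one fixed finite set of axioms. Even for an ordinary finitely presented algebraic theory, the kernel of the map into its free Elgot monad can be $\Sigma^1_1$-hard. Thus the consequences of the Elgot laws are captured neither by finite proofs nor by proofs with an $\omega$-rule.

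## 1. Introduction

An iteration operator turns a program $f\colon X\to T(Y+X)$ into a program $f^\dagger\colon X\to TY$ that repeats $f$ until it yields a result in $Y$. Here the monad $T$ describes a computational effect, and $X$ is the state space of the loop. In the iteration theories of Bloom and Ésik [6], $X$ is finite. The loops of a programming language run over infinite data types, so monadic semantics uses *(complete) Elgot monads* [12, 13], where the same laws are required for all $X$.

This change looks harmless, since both settings validate the same identities between finite programs. A given effect, however, comes with its own equations, and these interact with the laws of iteration. Two questions arise. Is there a universal way of adding iteration to an effect? And which programs does it identify?

The first question is raised in [13], where Elgot monads are characterized among the algebras of the transform $T^\nu X=\nu\gamma.\,T(X+\gamma)$ by a condition called delay cancellation. It is left open there whether this condition can be enforced universally. Our first result (Theorem 3.1) shows that it can, for accessible monads on any locally presentable category. This covers all Grothendieck toposes, whether or not they satisfy countable choice.

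Our main result (Theorem 7.1) answers the second question. There is a finite set of equations whose consequences in Elgot monads on sets form a $\Sigma^1_2$-complete set, and no finite set of equations has more complicated consequences. In short,

> *the Horn theory of Elgot monads is $\Sigma^1_2$-complete.*

For comparison, the Horn theory of iteration on finite state spaces is recursively enumerable, and that of $*$-continuous Kleene algebras is $\Pi^1_1$-complete [14]. Only two of our equations mention loops. If loops are banned from the axioms altogether, the consequences can still be $\Sigma^1_1$-hard (Theorem 7.2).

The lower bounds rest on two constructions. First, two loop-free equations let the Elgot laws combine infinitely many premises into one conclusion. Applied recursively, this proves termination of machines with countable nondeterminism. Second, we build a model, using least fixpoints taken in layers, in which these equations hold and only terminating machines are declared to terminate.

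After the preliminaries in Section 2, we construct free Elgot monads in Section 3. Section 4 contains the upper bound. Sections 5 and 6 develop the two constructions, and Section 7 combines them. Sections 8 and 9 discuss related work and open questions.

## 2. Preliminaries

We present monads as Kleisli triples $(T,\eta,(-)^\star)$ over a category with finite coproducts. An *Elgot monad* assigns to every $f\colon X\to T(Y+X)$ a morphism $f^\dagger\colon X\to TY$, subject to the following laws.

- *Fixpoint:* $f^\dagger=[\eta,f^\dagger]^\star f$.
- *Naturality:* $g^\star f^\dagger=([(T\mathsf{in}_1)g,\eta\,\mathsf{in}_2]^\star f)^\dagger$ for $g\colon Y\to TZ$.
- *Codiagonal:* $(T[\mathsf{id},\mathsf{in}_2]f)^\dagger=f^{\dagger\dagger}$ for $f\colon X\to T((Y+X)+X)$.
- *Uniformity:* $fh=T(\mathsf{id}+h)g$ implies $f^\dagger h=g^\dagger$, for $h\colon Z\to X$ and $g\colon Z\to T(Y+Z)$.

These laws imply dinaturality [13, Section 5]. We need only its instance for $Y=\emptyset$: for $g\colon X\to TZ$ and $k\colon Z\to TX$,
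$$(k^\star g)^\dagger=((g^\star k)^\dagger)^\star g. \tag{din}$$

A monad is *$\omega$-iteratable* if $T^\nu,T^{\nu\nu},\dots$ all exist. On such monads, $(-)^\nu$ is itself a monad. The *delay* $\rhd=\mathsf{out}^{-1}\eta\,\mathsf{in}_2\colon T^\nu\to T^\nu$ is natural in $T$. An algebra $\rho\colon T^\nu\to T$ is *delay-cancelling* if $\rho\rhd=\rho$.

**Theorem 2.1** ([13, Section 5]). *The category of $\omega$-iteratable Elgot monads and iteration-preserving monad morphisms is isomorphic to the full subcategory of delay-cancelling $(-)^\nu$-algebras.*

From Section 4 on, we work over sets. A *finite* (respectively *countable*) *Elgot theory* consists of the data and laws of an Elgot monad with $X,Y,Z$ restricted to finite (respectively countable) sets. The sets $TX$ may have any size. Every Elgot monad restricts to theories of both kinds.

A *presentation* $P$ consists of a finite signature of finitary operation symbols and finitely many equations between terms
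$$t::=x\mid \sigma(t_1,\dots,t_n)\mid\mu x.\,t .$$
It is *loop-free* if $\mu$ does not occur in it. An interpretation in $T$ chooses an element of $T\{1,\dots,n\}$ for each $n$-ary symbol $\sigma$. This element acts on every $TX$ by $\sigma(t_1,\dots,t_n)=[t_1,\dots,t_n]^\star\sigma$. Interpreting $\mu$ by $(-)^\dagger$, we obtain an element of $TX$ for every term with free variables in $X$.

A *model* of $P$ is an interpretation satisfying its equations. All their substitution instances then hold in every $TX$. We regard elements of $T\emptyset$ as constants in every $TX$.

We write $P\models s=t$ if $s=t$ holds in all models of $P$ in Elgot monads, and $P\models_{\mathrm{fin}}s=t$ if it holds in all models in finite Elgot theories. The second condition implies the first. The relation $\models$ is the *Horn theory* of Elgot monads.

Hardness always refers to computable many-one reductions. We use the standard normal forms [17] for $\Sigma^1_1$ and $\Sigma^1_2$ sets of numbers, namely
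$$\{e\mid\exists\beta\,\forall n.\ Q(e,\beta|n)\}\qquad\text{and}\qquad\{e\mid\exists\alpha\,\forall\beta\,\exists n.\ Q(e,\alpha|n,\beta|n)\}.$$
Here $Q$ is decidable, $\alpha\in2^{\mathbb N}$, $\beta\in\mathbb N^{\mathbb N}$, and $|n$ takes the prefix of length $n$.

## 3. Free Elgot Monads

Recall that a functor is *$\lambda$-accessible* if it preserves $\lambda$-filtered colimits.

**Theorem 3.1.** *Let $\mathbf C$ be locally presentable. Every accessible monad on $\mathbf C$ is $\omega$-iteratable. Every $(-)^\nu$-algebra carried by an accessible monad has a reflection into the delay-cancelling algebras, and this reflection is again accessible.*

Fix an *uncountable* regular $\lambda$ such that $\mathbf C$ is locally $\lambda$-presentable and the given monad is $\lambda$-accessible. Let $\mathbf{End}_\lambda$ and $\mathbf{Mon}_\lambda$ be the categories of $\lambda$-accessible endofunctors and monads. We use the following standard facts.

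**(a)** Both categories are locally $\lambda$-presentable, and the forgetful functor between them preserves limits and $\lambda$-filtered colimits [7]. Every endofunctor $S$ has a coreflection $\varepsilon\colon S_\lambda\to S$ into $\mathbf{End}_\lambda$, obtained by restriction to $\lambda$-presentable objects and left Kan extension. Since $\mathbf{End}_\lambda$ contains the identity and is closed under composition, this coreflection lifts to monads.

**(b)** The algebras of a $\lambda$-accessible monad on a locally $\lambda$-presentable category form a locally $\lambda$-presentable category. A full subcategory of such a category is reflective if it is closed under limits and $\lambda$-filtered colimits [3, 2.78 and 2.48].

**(c)** Let $F,G$ be parallel $\lambda$-accessible functors between locally $\lambda$-presentable categories, where $F$ preserves colimits and $\lambda$-presentable objects. Then the category of pairs $(K,FK\to GK)$ is locally $\lambda$-presentable, and a pair is $\lambda$-presentable exactly if $K$ is. This result, which goes back to Ulmer, needs $\lambda$ to be uncountable [16, Section 4]; for coalgebras see also [2].

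**Lemma 3.2.** *Let $\mathbf D$ be locally $\lambda$-presentable and let $H\colon\mathbf D\times\mathbf C\to\mathbf C$ be $\lambda$-accessible. Then $d\mapsto\nu\gamma.\,H(d,\gamma)$ is defined everywhere and is $\lambda$-accessible.*

*Proof.* By (c), the coalgebras of $H(d,-)$ form a locally presentable category, so there is a final one.

Let $\mathbf K$ be the category of triples $(d,X,f\colon X\to H(d,X))$. Its colimits are computed in $\mathbf D\times\mathbf C$. By (c), $\mathbf K$ is locally $\lambda$-presentable and the projection $U\colon\mathbf K\to\mathbf D$ preserves $\lambda$-presentable objects.

Put $Vd=(d,\nu\gamma.\,H(d,\gamma),\mathsf{out})$. A morphism $(d',X,f)\to Vd$ over $k\colon d'\to d$ is a coalgebra morphism from $H(k,X)f$ to $\mathsf{out}$, so there is exactly one. Hence $V$ is right adjoint to $U$. As $U$ preserves $\lambda$-presentable objects, $V$ is $\lambda$-accessible. The functor in question is $V$ followed by the projection to $\mathbf C$. ∎

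*Proof of Theorem 3.1.* Apply Lemma 3.2 with $\mathbf D=\mathbf{End}_\lambda\times\mathbf C$ and $H(F,X,\gamma)=F(X+\gamma)$. It shows that $F^\nu X$ exists and is $\lambda$-accessible in both $F$ and $X$. So $(-)^\nu$ restricts to a $\lambda$-accessible monad on $\mathbf{Mon}_\lambda$. This proves $\omega$-iteratability. By (b), the category $\mathbf{Alg}_\lambda$ of algebras of the restricted monad is locally $\lambda$-presentable.

For every algebra morphism $\alpha\colon(S,\rho)\to(S',\rho')$, naturality of the delay gives
$$\alpha\rho\rhd=\rho'\rhd\,\alpha^\nu,\qquad \alpha\rho=\rho'\alpha^\nu. \tag{$*$}$$
The projections from a limit in $\mathbf{Alg}_\lambda$ are jointly monic in $\mathbf{End}_\lambda$. So by $(*)$, delay-cancelling algebras are closed under limits. For the injections $\iota_j$ of a $\lambda$-filtered colimit, the maps $\iota_j^\nu$ are jointly epic in $\mathbf{End}_\lambda$. So $(*)$ also gives closure under these colimits. By (b), the reflection exists within $\mathbf{Alg}_\lambda$.

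It remains to check its universal property against a delay-cancelling algebra $(S,\rho)$ that need not be $\lambda$-accessible. By (a), there is a unique monad morphism $\rho_\lambda\colon(S_\lambda)^\nu\to S_\lambda$ with $\varepsilon\rho_\lambda=\rho\varepsilon^\nu$. Two transformations from a $\lambda$-accessible functor to $S_\lambda$ are equal if they agree after composition with $\varepsilon$. Hence $\rho_\lambda$ inherits the algebra laws and delay cancellation from $\rho$. For the same reason, composition with $\varepsilon$ is a bijection between algebra morphisms $T\to S_\lambda$ and $T\to S$, for every $T$ in $\mathbf{Alg}_\lambda$. The universal property against $S$ thus follows from the one against $S_\lambda$. ∎

**Corollary 3.3.** *Every accessible monad $T$ on a locally presentable category has a universal morphism $T\to T^{\mathsf E}$ into an $\omega$-iteratable Elgot monad.*

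*Proof.* Reflect the free algebra $T^\nu$ and apply Theorem 2.1. ∎

We call $T^{\mathsf E}$ the *free Elgot monad* on $T$. For the identity monad, it is the reflection of the delay monad $\nu\gamma.\,(-+\gamma)$.

## 4. Countable Theories and Infinitary Proofs

We first show that uncountable state spaces contribute nothing to the Horn theory.

**Lemma 4.1.** *Every countable Elgot theory is the restriction of an accessible Elgot monad.*

*Proof.* For a set $X$, let $TX$ be the colimit of the sets $TX_0$ over all countable $X_0\subseteq X$. This is the usual $\aleph_1$-accessible monad of a theory with countable arities. For nonempty $X_0$ the inclusion $X_0\subseteq X$ splits, so we may regard $TX_0$ as a subset of $TX$.

Given $f\colon X\to T(Y+X)$, call a pair of countable sets $\emptyset\ne X_0\subseteq X$ and $Y_0\subseteq Y$ a *part* if $f$ restricts to $f_0\colon X_0\to T(Y_0+X_0)$. Any two countable subsets of $X\neq\emptyset$ and $Y$ lie in a part: add countable supports for all the elements $f(x)$ reached so far, and repeat $\omega$ times. In particular, parts form a directed family.

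For $x\in X_0$, define $f^\dagger(x)$ as the image of $f_0^\dagger(x)$ in $TY$. Enlarging $Y_0$ does not change this image, by naturality. Enlarging $X_0$ does not change it, by uniformity. So $f^\dagger$ is well defined.

To check an instance of a law at a given point, use the same closure process to find countable subsets, containing that point, to which all the given maps restrict. Their iterates restrict to these subsets by definition. The required equation is then the image of an instance of the same law in the countable theory. ∎

**Proposition 4.2.** *The relation $\models_{\mathrm{fin}}$ is recursively enumerable, and the relation $\models$ is $\Sigma^1_2$.*

*Proof.* Finite Elgot theories have a recursive axiomatization in many-sorted first-order logic, which gives the first claim.

By Lemma 4.1, $\models$ is consequence over countable Elgot theories. Choosing coproducts of countable cardinals, we view these theories as algebras with sorts $T_\kappa$ for $\kappa\le\omega$. The operations are:

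- the units $\eta(i)\in T_\kappa$ for $i<\kappa$;
- the substitutions $T_\kappa\times(T_{\kappa'})^\kappa\to T_{\kappa'}$;
- the components $(T_{\kappa'+\kappa})^\kappa\to T_{\kappa'}$ of iteration, one for each $i<\kappa$.

The laws are implications between equations, each with countably many premises. The symbols of $P$ are further constants, and its equations are closed equations in this language.

Closed expressions are well-founded, countably branching trees. Let a *derivation* be a well-founded, countably branching tree of equations between closed expressions, in which each step is an axiom of $P$, an instance of a law, or an instance of reflexivity, symmetry, transitivity or congruence. Derivations are sound. They are also complete, because closed expressions modulo derivable equality form a model of $P$.

A derivation, together with all its expressions and the functions $h$ in its instances of uniformity, is coded by one element of $\mathbb N^{\mathbb N}$. Correctness of the individual steps is an arithmetical condition on the code. Well-foundedness of the derivation and of its expressions is $\Pi^1_1$. So existence of a derivation is $\Sigma^1_2$. ∎

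**Remark 4.3.** Let $T$ be an Elgot monad on any category with countable coproducts, and let $X$ be an object. Then $I\mapsto\mathrm{Hom}(X,T(\coprod_I X))$ is a countable Elgot theory. So the relation $\models$ stays the same if all such base categories are admitted.

## 5. Stratified Iteration

Our countermodels must combine monotone operations with tests that are not monotone. This is possible as long as the outcome of a test is passed only to a higher layer. The idea of taking least fixpoints layer by layer comes from logic programming, and its equational properties were studied by Ésik [10]. We give the short verification needed here.

Let $A_0,\dots,A_d$ be directed-complete posets with least elements, and put $A=A_0\times\dots\times A_d$. For $p\in A^X$, write $p_i\in A_i^X$ for its $i$-th layer and $p_{<i}$ for the tuple of lower layers. A map $F\colon A^X\to A^Y$ is *stratified* if each layer has the form
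$$F(p)_i=F_i(p_{<i},p_i)$$
with $F_i$ monotone in $p_i$. The dependence on $p_{<i}$ is arbitrary.

Stratified maps include the projections and are closed under tupling and composition. So the sets $S_AX$ of stratified maps $A^X\to A$ form a monad, whose Kleisli morphisms $X\to S_AY$ are the stratified maps $A^Y\to A^X$. For stratified $F\colon A^X\to A^X$, define $u=\operatorname{fix}F$ recursively by
$$u_i=\operatorname{lfp}F_i(u_{<i},-).$$

**Proposition 5.1.** *The monad $S_A$ is an Elgot monad, where $F\colon A^Y\times A^X\to A^X$ has the iterate $F^\dagger(p)=\operatorname{fix}F(p,-)$.*

*Proof.* A monotone map on a directed-complete poset with least element has a least fixpoint, which is reached by transfinite iteration. Least fixpoints depend monotonically on parameters and satisfy the diagonal law $\operatorname{lfp}_a\operatorname{lfp}_b\phi(a,b)=\operatorname{lfp}_a\phi(a,a)$.

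By induction on $i$, the layers of $F^\dagger(p)$ below $i$ depend only on $p_{<i}$. Hence its $i$-th layer depends only on $p_{<i}$ and $p_i$, and is monotone in $p_i$. So $F^\dagger$ is stratified. The fixpoint law holds in each layer, and naturality is substitution for $p$.

For the codiagonal law, fix the parameter and consider a stratified map $F(x,y)$. Put $G(x)=\operatorname{fix}F(x,-)$ and $u=\operatorname{fix}G$. Since $G$ is stratified and $G(u)=u$, we have $G(x)_{<i}=u_{<i}$ whenever $x_{<i}=u_{<i}$. Therefore
$$u_i=\operatorname{lfp}_a\operatorname{lfp}_bF_i(u_{<i},a;\,u_{<i},b)=\operatorname{lfp}_aF_i(u_{<i},a;\,u_{<i},a).$$
This is the recursion that defines $\operatorname{fix}(x\mapsto F(x,x))$.

For uniformity, again fix the parameter. The premise says $HF=GH$, where $H\colon A^X\to A^Z$ is precomposition with $h$. The map $H$ acts on each layer separately, and preserves least elements and directed joins. Suppose it sends the layers of $\operatorname{fix}F$ below $i$ to those of $\operatorname{fix}G$. By transfinite induction it then sends each approximant in layer $i$ to the corresponding approximant for $G$. Thus $H(\operatorname{fix}F)=\operatorname{fix}G$. ∎

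## 6. An $\omega$-Rule for Elgot Monads

The next lemma regroups an infinite composite in two ways, in the manner of the Eilenberg swindle:
$$(g_0k_0)(g_1k_1)\cdots=g_0\,(k_0g_1)(k_1g_2)\cdots.$$
Its conclusion mentions only loops in one variable, although its proof uses infinitely many.

**Lemma 6.1.** *Let $T$ be an Elgot monad, and let $p,q,g_i,k_i\in T\{x\}$ satisfy*
$$g_i(k_i(x))=p(x),\qquad k_i(g_{i+1}(x))=q(x)\qquad(i\in\mathbb N).$$
*Then $\mu x.\,p(x)=g_0(\mu x.\,q(x))$.*

*Proof.* Write $x_i=\eta(i)\in T\mathbb N$, and define $g,k\colon\mathbb N\to T\mathbb N$ by $g(i)=g_i(x_i)$ and $k(i)=k_i(x_{i+1})$. Then
$$(k^\star g)(i)=p(x_{i+1}),\qquad(g^\star k)(i)=q(x_{i+1}).$$
By uniformity along $\mathbb N\to1$, the iterates of these two maps are constant, with values $\mu x.\,p(x)$ and $\mu x.\,q(x)$. Now evaluate (din) at $0$. ∎

**Example 6.2** (Discounted rewards). Let $TX$ consist of the variables and of all real affine expressions $c+\sum_j\lambda_jx_j$ with $\sum_j|\lambda_j|<1$. By Banach's theorem, every finite system in which no right-hand side is a bare variable has a unique solution.

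Nevertheless, every morphism from $T$ to an Elgot monad identifies all real constants. For a real $t$, put
$$g_i(x)=x/2+4^it,\qquad k_i(x)=x/2-2\cdot4^it.$$
Lemma 6.1 applies with $p(x)=q(x)=x/4$. So $w=\mu x.\,x/4$ satisfies $w=w/2+t$. The operation $d(x,y)=x/2-y/4$ then gives $d(w,w)=d(w/2+t,w)=t/2$, and the left side does not depend on $t$.

### 6.1. Machines and their equations

A *machine* has finitely many states and five stacks, each holding an infinite binary stream. Put $C=(2^{\mathbb N})^5$. For $c\in C$, let $c^+$ be the result of pushing $1$ onto the fifth stack, and $c^{+i}$ the result of doing so $i$ times. The map $c\mapsto c^+$ is injective.

An ordinary state carries one of three instructions:

- halt;
- push the bit $a$ onto stack $j$ and go to $q'$;
- pop a bit $a$ from stack $j$ and go to $q_a$.

One ordinary state $r$ is distinguished. There may also be one *choice state* $\mathsf{all}$. The successors of $(\mathsf{all},c)$ are the configurations $(r,c^{+i})$ for $i\in\mathbb N$. A configuration *terminates* if no infinite run starts from it. Thus it terminates exactly if all its successors do.

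The signature of a machine has constants $b$ and $\mathsf{ok}$, unary symbols $p_0,p_1,n$, a binary symbol $m$, two $6$-ary symbols $L,R$, and a $5$-ary symbol for each state. Write $\bar x=(x_1,\dots,x_5)$. Let $\bar x^{j,a}$ be this tuple with $x_j$ replaced by $p_a(x_j)$, and put $\bar x^+=\bar x^{5,1}$. We impose the loop-free equations
$$\begin{aligned}
b&=p_0(b), &&&(1)\\
q(\bar x)&=\mathsf{ok} &&\text{if $q$ halts,}&(2)\\
q(\bar x)&=q'(\bar x^{j,a}) &&\text{if $q$ pushes $a$ onto stack $j$,}&(3)\\
q(\bar x^{j,a})&=q_a(\bar x) &&\text{if $q$ pops stack $j$, for $a=0,1$,}&(4)\\
L(\bar x,R(\bar x,y))&=m(r(\bar x),y), &&&(5)\\
R(\bar x,L(\bar x^+,y))&=n(y). &&&(6)
\end{aligned}$$
If the machine has a choice state, we add a unary symbol $h$ and two equations with loops:
$$\begin{aligned}
\mathsf{all}(\bar x)&=h(L(\bar x,\mu y.\,n(y))), &\qquad(7)\\
h(\mu y.\,m(\mathsf{ok},y))&=\mathsf{ok}. &\qquad(8)
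\end{aligned}$$

**Lemma 6.3** ($\omega$-rule). *Consider a model of (5) and (6) in an Elgot monad $T$, and let $\bar t\in(T\emptyset)^5$. If $r(\bar t^{+i})=\mathsf{ok}$ for all $i$, then*
$$L(\bar t,\mu y.\,n(y))=\mu y.\,m(\mathsf{ok},y).$$

*Proof.* Apply Lemma 6.1 to $g_i(y)=L(\bar t^{+i},y)$ and $k_i(y)=R(\bar t^{+i},y)$. ∎

Say that $t\in T\emptyset$ *names* $\gamma\in2^{\mathbb N}$ if there are $t=t_0,t_1,\dots$ in $T\emptyset$ with $t_i=p_{\gamma_i}(t_{i+1})$ for all $i$. In that case $p_a(t)$ names $a\gamma$, and $t_1$ names the tail of $\gamma$. By (1), $b$ names $0^\omega$.

Every stream $\gamma$ has a name. To obtain one, iterate the map $\mathbb N\to T\mathbb N$ given by $i\mapsto p_{\gamma_i}(\eta(i+1))$ and use the fixpoint law. We extend naming to tuples componentwise.

**Lemma 6.4.** *Consider a model of the equations of a machine in an Elgot monad. If $(q,c)$ terminates and $\bar t$ names $c$, then $q(\bar t)=\mathsf{ok}$.*

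*Proof.* We use well-founded induction on terminating configurations. If $q$ halts, apply (2). If $q$ pushes or pops, then (3) or (4) gives $q(\bar t)=q''(\bar t')$, where $q''$ is the next state and $\bar t'$ names the next stack contents. The induction hypothesis applies to this configuration.

If $q=\mathsf{all}$, then $\bar t^{+i}$ names $c^{+i}$, so the induction hypothesis gives $r(\bar t^{+i})=\mathsf{ok}$ for all $i$. By (7), Lemma 6.3 and (8),
$$\mathsf{all}(\bar t)=h(L(\bar t,\mu y.\,n(y)))=h(\mu y.\,m(\mathsf{ok},y))=\mathsf{ok}.\qquad∎$$

### 6.2. A model that detects nontermination

We now interpret the equations so that the converse of Lemma 6.4 holds. The difficulty is that $n$ does not know the stack contents, yet $L(\bar x,\mu y.\,n(y))$ must recover the behaviour of all the configurations $(r,c^{+i})$. We therefore let $n$ process all $c\in C$ at once. For each $c$ we keep infinitely many slots, so that $L$ can remove one and $R$ can put it back.

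Let $\delta(q,c)$ be $0$ if $(q,c)$ terminates and $1$ otherwise, and abbreviate $\delta(r,c)$ to $\delta_c$. Let $W=2^{\mathbb N}$, ordered pointwise. We use three layers:

- $A_0$ is the set of finite and infinite binary words, under the prefix order;
- $A_1=W\times W^{C\times\mathbb N}$, ordered pointwise;
- $A_2=\{0<1\}$, which is reserved for Section 7.

For $u\in A$, let $\hat u\in2^{\mathbb N}$ be the word in its layer $0$, padded with zeros if it is finite. Put
$$b=(0^\omega,\bot,\bot),\qquad p_a(u)=(a\,u_0,\bot,\bot).$$
Then $\widehat{p_a(u)}=a\hat u$.

For $\varphi\in W^{C\times\mathbb N}$, call $\varphi(c,-)$ its *column $c$*. Let $\mathsf{pop}_c\,\varphi$ be $\varphi$ with the first entry of column $c$ removed. Let $\mathsf{push}_c(w,\varphi)$ be $\varphi$ with $w$ inserted at the front of column $c$. Writing $a\cdot w$ for the stream $w$ prefixed by the bit $a$, define
$$(N\varphi)(c,j)=\delta_{c^+}\cdot\varphi(c^+,j).$$

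All remaining symbols take the value $\bot$ in layers $0$ and $2$. Their values in layer $1$ are listed below. Here $c=(\hat x_1,\dots,\hat x_5)$, and $(w,\varphi)$ and $(w',\varphi')$ are the layer-$1$ components of $y$ and $y'$.
$$\begin{aligned}
\mathsf{ok}&=(0^\omega,\bot), & q(\bar x)&=(\delta(q,c)^\omega,\bot),\\
n(y)&=(0^\omega,N\varphi), & m(y,y')&=(w_0\cdot w',N\varphi'),\\
L(\bar x,y)&=(\delta_c\cdot\varphi(c,0),\ \mathsf{pop}_c\,\varphi), & R(\bar x,y)&=(0^\omega,\ \mathsf{push}_c(w,N\varphi)),\\
h(y)&=((\textstyle\max_iw_i)^\omega,\bot).
\end{aligned}$$
The tuple $c$ depends only on layer $0$, and for fixed $c$ all these maps are monotone. So they are stratified and give an interpretation in the Elgot monad $S_A$.

**Lemma 6.5.** *This interpretation satisfies the equations of the machine. Moreover:*

1. *If $y$ and $n(y)$ agree in layer $1$, then the first entry of $L(\bar x,y)$ in that layer is $\delta_c\,\delta_{c^+}\,\delta_{c^{+2}}\cdots$.*
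2. *If $z$ and $m(\mathsf{ok},z)$ agree in layer $1$, then the first entry of $z$ in that layer is $0^\omega$.*

*Proof.* If $\varphi=N\varphi$, then unfolding gives $\varphi(c,j)=\delta_{c^+}\delta_{c^{+2}}\cdots$, which proves claim 1. Claim 2 holds because $w=0\cdot w$ implies $w=0^\omega$.

Equation (1) is immediate. Equations (2)–(4) hold because halting configurations terminate, and a deterministic step does not change $\delta$. For (5), layer $1$ of the left side is
$$\bigl(\delta_c\cdot w,\ \mathsf{pop}_c\,\mathsf{push}_c(w,N\varphi)\bigr)=(\delta_c\cdot w,N\varphi),$$
which is layer $1$ of $m(r(\bar x),y)$.

For (6), layer $1$ of the left side is
$$\bigl(0^\omega,\ \mathsf{push}_c(\delta_{c^+}\cdot\varphi(c^+,0),\ N\,\mathsf{pop}_{c^+}\varphi)\bigr).$$
Since $c\mapsto c^+$ is injective, $N\,\mathsf{pop}_{c^+}\varphi=\mathsf{pop}_c\,N\varphi$. The entry being pushed is $(N\varphi)(c,0)$, which is exactly the entry removed by $\mathsf{pop}_c$. So the result is $(0^\omega,N\varphi)$, as required.

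By the fixpoint law, claims 1 and 2 apply to $\mu y.\,n(y)$ and $\mu y.\,m(\mathsf{ok},y)$. Claim 1 gives (7), because $\delta(\mathsf{all},c)=\max_i\delta_{c^{+i}}$. Claim 2 gives (8). ∎

## 7. The Complexity of Unguarded Iteration

For $e\in\mathbb N$, put $\underline e=p_1^e(b)$. This closed term names $1^e0^\omega$. Both presentations below have an additional constant $\mathsf{yes}$, a unary symbol $F$ and a test symbol $D$.

**Theorem 7.1.** *There is a presentation $P$ such that*
$$\{e\in\mathbb N\mid P\models F(\underline e)=\mathsf{yes}\}$$
*is $\Sigma^1_2$-complete. Consequently, the Horn theory of Elgot monads is $\Sigma^1_2$-complete.*

*Proof.* The upper bounds are Proposition 4.2. Fix a $\Sigma^1_2$-complete set
$$Z=\{e\mid\exists\alpha\,\forall\beta\,\exists k.\ Q(e,\alpha|k,\beta|k)\}.$$

*The machine.* It starts in a state $s$ and uses stacks $3$ and $4$ as a Turing tape. It first reads $e$ from stack $1$. It then maintains finite sequences $\sigma$ and $\tau$, initially empty, and repeats the following steps.

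1. If $Q(e,\sigma,\tau)$ holds, halt.
2. Pop a bit from stack $2$ and append it to $\sigma$.
3. Push $0$ onto stack $5$ and enter the state $\mathsf{all}$.
4. From state $r$, pop stack $5$ up to and including the first $0$, and append the number of $1$s popped to $\tau$.

The infinite runs from $(s,(1^e0^\omega,\alpha,0^\omega,0^\omega,0^\omega))$ correspond to the sequences $\beta$ for which $Q(e,\alpha|k,\beta|k)$ always fails. For a stream $\gamma$, put $\chi(\gamma)=1$ if $(s,(\gamma,\alpha,0^\omega,0^\omega,0^\omega))$ terminates for some $\alpha$, and $\chi(\gamma)=0$ otherwise. Then $e\in Z$ exactly if $\chi(1^e0^\omega)=1$.

*The presentation.* Let $P$ consist of (1)–(8) for this machine, together with
$$D(u,\mathsf{ok})=\mathsf{yes},\qquad D(u,s(u,v,b,b,b))=F(u). \tag{9}$$
We show that $P\models F(\underline e)=\mathsf{yes}$ exactly if $e\in Z$.

Suppose $e\in Z$, with witness $\alpha$. In any model, choose a name $t$ of $\alpha$. Lemma 6.4 gives $s(\underline e,t,b,b,b)=\mathsf{ok}$. By (9),
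$$F(\underline e)=D(\underline e,s(\underline e,t,b,b,b))=D(\underline e,\mathsf{ok})=\mathsf{yes}.$$

For the converse, extend the model of Section 6.2. The new symbols take the value $\bot$ in layers $0$ and $1$. In layer $2$, let $\mathsf{yes}=1$ and $F(u)=\chi(\hat u)$. Let $D(u,y)=1$ exactly if $\chi(\hat u)=1$ or $y$ agrees with $\mathsf{ok}$ in layer $1$. These maps depend only on lower layers, so they are stratified.

The first equation of (9) holds by definition. If $\chi(\hat u)=1$, both sides of the second have the value $1$. If $\chi(\hat u)=0$, then $s(u,v,b,b,b)$ has the value $(1^\omega,\bot)$ in layer $1$, so both sides have the value $0$. Thus we have a model of $P$, and in it $F(\underline e)\ne\mathsf{yes}$ for every $e\notin Z$. ∎

A loop-free presentation $P$ is an ordinary algebraic theory, and defines a finitary monad $T_P$. Its models in $T$ are the monad morphisms $T_P\to T$. By Lemma 4.1, the relation $\models$ can be tested on accessible Elgot monads. Hence the unit $T_P\to T_P^{\mathsf E}$ identifies two terms $s,t$ exactly if $P\models s=t$.

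**Theorem 7.2.** *There is a loop-free presentation $P$ such that the kernel of $T_P\,\emptyset\to T_P^{\mathsf E}\,\emptyset$, as a relation on closed terms, is $\Sigma^1_1$-hard.*

*Proof.* Fix a $\Sigma^1_1$-complete set $Z=\{e\mid\exists\beta\,\forall i.\ Q(e,\beta|i)\}$. We use a machine without a choice state. Started in $r$ on $(1^e0^\omega,\alpha,0^\omega,0^\omega,1^i0^\omega)$, it reads $e$ and $i$, and tries to read a prefix $1^{\beta_0}0\cdots1^{\beta_{i-1}}0$ of $\alpha$. It halts if it finds such a prefix and $Q(e,\beta|i)$ holds. Otherwise it runs forever.

Put $\chi(\gamma)=1$ if there is an $\alpha$ such that $(r,(\gamma,\alpha,0^\omega,0^\omega,1^i0^\omega))$ terminates for all $i$, and $\chi(\gamma)=0$ otherwise. Again $e\in Z$ exactly if $\chi(1^e0^\omega)=1$.

Let $P$ consist of (1)–(6) and
$$\begin{aligned}
D(u,\ y,y,\ z,z,z)&=\mathsf{yes}, &\qquad(10)\\
D(u,\ y,n(y),\ z,m(\mathsf{ok},z),L(u,v,b,b,b,y))&=F(u). &\qquad(11)
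\end{aligned}$$

Suppose $e\in Z$. In any model, let $t$ name a witness $\alpha$ for $\chi(1^e0^\omega)=1$. Substitute
$$u=\underline e,\qquad v=t,\qquad y=\mu x.\,n(x),\qquad z=\mu x.\,m(\mathsf{ok},x).$$
The fixpoint law gives $y=n(y)$ and $z=m(\mathsf{ok},z)$. Lemmas 6.4 and 6.3 give $L(u,v,b,b,b,y)=z$. So the left sides of (10) and (11) coincide, and $F(\underline e)=\mathsf{yes}$.

For the converse, extend the model of Section 6.2, with $\mathsf{yes}$ and $F$ defined from $\chi$ as before. Let $D(u,y,y',z,z',z'')$ be $\bot$ in layers $0$ and $1$. In layer $2$, give it the value $1$ exactly if $\chi(\hat u)=1$, or if both $y=y'$ and $z=z'=z''$ hold in layer $1$.

Equation (10) holds, and so does (11) when $\chi(\hat u)=1$. Suppose that $\chi(\hat u)=0$ and that the left side of (11) has the value $1$. Put $c=(\hat u,\hat v,0^\omega,0^\omega,0^\omega)$. By the two claims of Lemma 6.5,
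$$\delta_c\,\delta_{c^+}\,\delta_{c^{+2}}\cdots=0^\omega.$$
So $\hat v$ witnesses $\chi(\hat u)=1$, a contradiction. Hence (11) holds, and this model separates $F(\underline e)$ from $\mathsf{yes}$ for every $e\notin Z$. ∎

**Corollary 7.3.**

1. *No proof system whose provability relation is $\Pi^1_2$ is sound and complete for the Horn theory of Elgot monads.*
2. *There are a loop-free presentation $P$ and closed loop-free terms $s,t$ with $P\models s=t$ but $P\not\models_{\mathrm{fin}}s=t$.*
3. *There is a finite Elgot theory whose underlying finitary monad is not a submonad of any Elgot monad.*

*Proof.* Claim 1 holds because a $\Sigma^1_2$-complete set is not $\Pi^1_2$. For claim 2, take $P$ from Theorem 7.2. Its consequences under $\models_{\mathrm{fin}}$ are recursively enumerable and contained in those under $\models$, so the two differ on closed loop-free terms. For claim 3, take a finite Elgot theory that models this $P$ and separates $s$ and $t$. A morphism from its underlying monad to an Elgot monad yields a model of $P$, so it identifies $s$ and $t$. ∎

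Claim 1 covers finite proofs and well-founded proofs with a recursively specified $\omega$-rule, for which provability is $\Pi^1_1$. It also covers non-well-founded proofs with an arithmetical correctness condition, for which provability is $\Sigma^1_1$. In claim 3, the embedding is not even required to preserve iteration.

## 8. Related Work

Without hypotheses, the identities of iteration are those between terms that unfold to the same regular tree, and they are decidable [6, 18]. Our results show that the finite and the complete versions of the laws differ sharply once hypotheses are admitted.

Adámek, Milius and Velebil [1] construct free finitary Elgot monads on endofunctors. For complete Elgot monads, generalized resumptions adjoin free operations to a monad that already supports iteration [12]. Theorem 3.1 starts from an arbitrary accessible monad, and depends on the characterization in [13]. In type theory and other settings without infinite colimits, partiality monads have been obtained by quotienting with countable choice [8], by quotient inductive-inductive types [4], and from free uniform-iteration algebras [11].

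The closest complexity result that we know is Kozen's [14] on $*$-continuous Kleene algebra. There an $\omega$-rule is part of the axioms. Here it is derived from laws that mention neither order nor limits. The additional existential quantifier comes from the fact that infinite systems name all streams. Levels of the analytical hierarchy also occur in the equivalence of stream specifications [9], where the models are required to consist of actual streams.

The link between countable nondeterminism and $\Pi^1_1$ is classical [5]. Regrouping of infinite products, as in Lemma 6.1, is the defining law of $\omega$-semigroups [15].

## 9. Conclusions and Further Work

Unguarded iteration can be added freely to every accessible effect over a locally presentable category. Over sets, the equations that the Elgot laws derive from finitely many axioms have the following complexity:

- they are recursively enumerable if state spaces are finite;
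- they are $\Sigma^1_2$, and can be $\Sigma^1_2$-complete, if countable state spaces are allowed;
- they can be $\Sigma^1_1$-hard even if the axioms contain no loops.

In particular, the equivalence computed by the reflection has no arithmetical description that works for all finitely presented effects.

Two questions remain open. Theorem 3.1 uses accessibility and infinite colimits, so it does not settle the reflection question of [13] for arbitrary base categories, such as the syntactic categories of type theories. For loop-free axioms, we do not know where between $\Sigma^1_1$ and $\Sigma^1_2$ the exact complexity lies.
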